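# $k$-Cycle Elimination: $k!$ Labels Are Necessary and Sufficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Labeling algorithms for resource-constrained shortest paths often forbid all cycles of length at most $k$, and must then store several labels per state. Irnich and Villeneuve [INFORMS J. Comput. 2006] bounded this number by $k\,((k-1)!)^2$ and left its exact value open. We prove that it is $k!$. More generally, we determine the optimal size of representative families of tuples for every system of disequalities that forms a Ferrers diagram. The answer is a hook formula that contains the skew two-families theorem as a special case. We also show that the factorial growth comes from insisting on an exact threshold. If an algorithm may additionally discard walks with cycles of length at most $2k-1$, then $8^{k-1}$ labels suffice, and we determine the trade-off in between up to a factor of $2^{O(k)}$. Finally, we give a deterministic algorithm spending $k!\cdot 2^{O(k)}$ time per arc and a randomized feasibility test spending $O(k!\log k)$ time per arc.

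## 1 Introduction

Column generation for vehicle routing and crew scheduling repeatedly asks for a cheapest route subject to resource constraints such as time windows or capacities [11]. Ideally, the route visits no vertex twice, but this requirement makes the problem strongly NP-hard. Dropping it gives a pseudo-polynomial dynamic program and often a weak lower bound. A classical compromise is *$k$-cycle elimination*: a walk may return to a vertex, but only after more than $k$ steps.

Throughout, $k\ge 2$. A walk in a vertex-colored digraph is *$k$-cycle-free* if any two distinct positions at distance at most $k$ along the walk carry different colors. In an uncolored digraph, every vertex is its own color. We study the following problem.

> **$k$-Cycle-Free Path**
>
> **Input:** An acyclic digraph $D=(V,A)$ with a coloring $c\colon V\to\{1,\dots,|V|\}$ and real arc costs, two vertices $s,t$, and an integer $k$.
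>
> **Task:** Find a cheapest $k$-cycle-free $s$-$t$ path, or report that none exists.

In the routing application, $D$ is the state graph of the dynamic program. A state consists of a location and a resource vector, and its color is the location. The state graph is acyclic whenever some resource strictly increases along every arc.

Without cycle elimination, it suffices to store one cheapest partial route, called a *label*, per state. With cycle elimination, a more expensive label may be needed because it has a continuation that all cheaper labels lack. This overhead is measured as follows.

**Definition 1.1.** Let $\alpha(k)$ be the largest number $m$ for which some digraph has a vertex $v$, walks $P_1,\dots,P_m$ ending in $v$, and walks $Q_1,\dots,Q_m$ starting in $v$ such that

- the concatenation $P_iQ_i$ is $k$-cycle-free for all $i$, and
- the concatenation $P_iQ_j$ is not $k$-cycle-free whenever $i<j$.

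Two labels suffice for $k=2$ [10]. Irnich and Villeneuve [12] developed $k$-cycle elimination for arbitrary $k$ and proved $\alpha(k)\le k\,((k-1)!)^2$. In their terminology, this bounds the length of a properly decreasing chain of intersections of self-hole sets. They left the exact value open. To our recollection, the value $k!$ is already conjectured there, and we claim no credit for guessing it.

**Our contributions.** We prove that $\alpha(k)=k!$ (Section 4). We derive this from an exact bound on representative families for all Ferrers patterns of disequalities (Section 3).

The general bound also handles a relaxed form of cycle elimination. A pricing algorithm needs only to exclude all short cycles and to retain all routes without repeated vertices. Between these two requirements there is slack, and we quantify how many labels it saves (Section 5).

Finally, we bring the running time close to the number of labels (Section 6). Table 1 gives an overview.

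| | Previous bound | This paper |
|---|---|---|
| Labels per state | $k((k-1)!)^2$ [12]; $((k-1)e)^{k-1}$, implicit in [6] | exactly $k!$ (Thm. 4.1) |
| Labels per state if cycles of length up to $k+d-1$ may be discarded, $d\mid k$ | as above | $(k/d)^k\cdot 2^{\pm O(k)}$ (Thm. 5.1, Prop. 5.5) |
| Deterministic time per arc | $O((ke)^{\omega k})$, unit costs [6] | $k!\cdot2^{O(k)}$, real costs (Thm. 6.1) |
| Randomized time per arc, feasibility | as above | $O(k!\log k)$ (Thm. 6.3) |

*Table 1: Overview of the results. Here $\omega$ is the matrix multiplication exponent.*

**Related work.** The closest algorithmic work is by Fluschnik, Kellerhals, and Renken [6], who call $k$-cycle-free walks *$k$-rainbow*. They introduce ordered representative families, bound their size by $(ke)^k$, and prove that a shortest $k$-rainbow walk visits each vertex at most $((k-1)e)^{k-1}$ times. We replace the latter bound by the optimal value $k!$.

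Representative families go back to the two-families theorem of Bollobás [5], its skew version due to Frankl [9], and the algorithms of Monien [17]. Alon [1] proved a multipartite version of the skew theorem. Computing representatives as a cheapest basis is standard [4, 8]. Fluschnik, Niedermeier, Schubert, and Zschoche [7] use representative families to find, in single-exponential time, sequences of short paths in which consecutive paths are nearly disjoint. The case $d=k$ of Section 5 likewise applies them to a disjointness constraint between consecutive pieces.

Arbitrary patterns of disequalities were studied by Koutris et al. [15] for database queries and by Jansen and Nederlof [13] for graph coloring. The latter encode the disequalities by a product of differences and bound its rank by counting degrees. Once cycle elimination is written as a pattern, their bound also yields $\alpha(k)\le k!$; we are not aware that this has been observed. Degree counting is not tight for general Ferrers patterns, however, and does not give the single-exponential bound of Section 5. We combine the same product with resultants, which Blokhuis [3] used to prove the skew two-families theorem. The product over a Ferrers diagram is also a double Schubert polynomial [16], but we need none of that theory.

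## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$ and $|D|=|V|+|A|$. Running times refer to the word RAM, where adding or comparing two costs takes constant time.

**Patterns.** A *pattern* is a bipartite graph between a set $X$ of *past slots* and a set $Y$ of *future slots*. Adjacent slots *conflict*. A *past tuple* $a=(a_x)_{x\in X}$ and a *future tuple* $b=(b_y)_{y\in Y}$ of arbitrary symbols are *compatible* if $a_x\ne b_y$ whenever $x$ and $y$ conflict.

A *chain* of length $m$ is a sequence of compatible pairs $(a^1,b^1),\dots,(a^m,b^m)$ such that $a^i$ and $b^j$ are incompatible whenever $i<j$. It is *diagonal* if they are incompatible whenever $i\ne j$.

**Representative families.** Let $\mathcal F$ be a finite family of past tuples, each with a cost. A subfamily $\mathcal R$ *represents* $\mathcal F$ if, whenever $a\in\mathcal F$ is compatible with a future tuple $b$, some member of $\mathcal R$ is compatible with $b$ and costs no more than $a$. This relation is transitive. It is also preserved when the same tuples are added to both families.

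**Bracket words.** A *bracket word* $W$ is a balanced string of parentheses, and its *size* is its number of matched pairs. It defines a pattern as follows:

- the closing brackets are the past slots;
- the opening brackets are the future slots;
- a closing bracket conflicts with every opening bracket to its right.

A pattern is a *Ferrers pattern* if the neighborhoods of its past slots are nested, say $N(x_1)\supseteq\dots\supseteq N(x_p)$. Up to isolated slots, which do not affect compatibility, every Ferrers pattern comes from a bracket word. To see this, list the slots in the order
$$Y\setminus N(x_1),\ x_1,\ N(x_1)\setminus N(x_2),\ x_2,\ \dots,\ x_p,\ N(x_p).$$
Then prepend $p$ opening brackets and append $|Y|$ closing brackets. The result is balanced, and all added slots are isolated.

## 3 A hook formula for representative families

In this section, we determine the optimal size of representative families for every Ferrers pattern. The *hook length* of a matched pair of brackets is the number of pairs it encloses, including itself. For a bracket word $W$ of size $N$, let
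$$h(W)=\frac{N!}{\text{product of all hook lengths of }W}.$$
This is the hook formula for the number of linear extensions of a forest [14]. We need only three identities, which are immediate from the definition. If $\varepsilon$ is the empty word and $W_1,W_2$ are bracket words of sizes $N_1,N_2$, then
$$h(\varepsilon)=1,\qquad h\big(\texttt{(}W_1\texttt{)}\big)=h(W_1),\qquad h(W_1W_2)=\binom{N_1+N_2}{N_1}h(W_1)\,h(W_2).\tag{1}$$
Every nonempty bracket word has the form $\texttt{(}W_1\texttt{)}$, or the form $W_1W_2$ with both factors nonempty.

**Theorem 3.1.** *The following holds for the pattern of every bracket word $W$ of size $N\ge1$.*

1. *Every chain has length at most $h(W)$.*
2. *Every family $\mathcal F$ of past tuples with costs is represented by at most $h(W)$ of its members. These can be computed in $|\mathcal F|\cdot h(W)^2\cdot(N+\log(2|\mathcal F|))^{O(1)}$ time.*
3. *Both size bounds are attained.*

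Let $T_n$ be the word consisting of $n$ opening brackets followed by $n$ closing brackets, so that $h(T_n)=1$. Up to isolated slots, the pattern of $T_pT_q$ is the complete bipartite graph $K_{p,q}$. Here Theorem 3.1 gives the classical bound $\binom{p+q}{p}$.

We prove the theorem at the end of the section. The upper bounds rest on a factorization.

**Lemma 3.2.** *Let $W$ be a bracket word of size $N$ and let $\mathbb F$ be a field. There are maps $\varphi_W\colon\mathbb F^X\to\mathbb F^{h(W)}$ and $\psi_W\colon\mathbb F^Y\to\mathbb F^{h(W)}$ such that*
$$\langle\varphi_W(a),\psi_W(b)\rangle=\prod_{x\text{ conflicts with }y}(b_y-a_x)\tag{2}$$
*for all $a$ and $b$. Moreover, $\varphi_W(a)$ can be computed with $h(W)\cdot (N+1)^{O(1)}$ field operations.*

*Proof.* We use induction on $N$. For the empty word, both maps are the constant $1$. If $W=\texttt{(}W_1\texttt{)}$, then both outer brackets are isolated slots, and we use the maps of $W_1$.

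Let $W=W_1W_2$, where $W_i$ has size $N_i\ge1$, past slots $X_i$, and future slots $Y_i$. The conflicts of $W$ are those of $W_1$, those of $W_2$, and all pairs in $X_1\times Y_2$. Write
$$f(z)=\prod_{x\in X_1}(z-a_x)=\sum_{e=0}^{N_1}f_e z^e .$$
The pairs in $X_1\times Y_2$ contribute $\prod_{y\in Y_2}f(b_y)$ to (2). Expand this product and group its terms by the multiset $M$ of chosen exponents. This gives
$$\prod_{y\in Y_2}f(b_y)=\sum_M\Big(\prod_{e\in M}f_e\Big)\cdot m_M(b).$$
Here $M$ ranges over the multisets of $N_2$ elements from $\{0,\dots,N_1\}$, and $m_M(b)$ is the sum of all monomials in $(b_y)_{y\in Y_2}$ whose exponents form $M$.

The first factor of each summand depends only on $a$, and the second only on $b$. The sum is therefore an inner product $\langle\varphi'(a),\psi'(b)\rangle$ in dimension $\binom{N_1+N_2}{N_1}$. Set
$$\varphi_W=\varphi_{W_1}\otimes\varphi_{W_2}\otimes\varphi',\qquad \psi_W=\psi_{W_1}\otimes\psi_{W_2}\otimes\psi',$$
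where each map is applied to its own slots. Inner products multiply under tensor products, so (2) holds. By (1), the dimension is $h(W)$.

The recursion has $O(N)$ steps. Each step computes at most $h(W)$ entries with $N^{O(1)}$ operations per entry. ∎

The lower bound follows the same recursion.

**Lemma 3.3.** *Let $W$ be a bracket word of size $N$ and let $U$ be a set of $N$ symbols. There is a diagonal chain of length $h(W)$ in which every tuple contains each symbol of $U$ exactly once.*

*Proof.* We use induction on $N$. For the empty word, take the pair of empty tuples. If $W=\texttt{(}W_1\texttt{)}$, then fix $u\in U$, take a chain for $W_1$ over $U\setminus\{u\}$, and put $u$ into both outer slots.

Let $W=W_1W_2$, with notation as in the previous proof. For each $S\subseteq U$ of size $N_1$, fix a chain for $W_1$ over $S$ and a chain for $W_2$ over $U\setminus S$. Combine each pair of the first chain with each pair of the second. By (1), this yields $h(W)$ pairs in total. Each is compatible, since it uses $S$ on $X_1$ and $U\setminus S$ on $Y_2$.

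Now suppose that a past tuple built from $S$ is compatible with a future tuple built from $S'$. The conflicts in $X_1\times Y_2$ imply $S\cap(U\setminus S')=\emptyset$, and hence $S=S'$. Both chains fixed for $S$ are diagonal, so the two tuples belong to the same pair. ∎

*Proof of Theorem 3.1.* (1) Identify the symbols of a chain of length $m$ with distinct rational numbers. By Lemma 3.2, the $m\times m$ matrix with entries $\langle\varphi_W(a^i),\psi_W(b^j)\rangle$ is triangular with nonzero diagonal. Its rank is at most $h(W)$, so $m\le h(W)$.

(2) Number the symbols occurring in $\mathcal F$ as $1,\dots,n$, where $n\le N|\mathcal F|$, and map every other symbol to $0$. Find a prime $p$ with $n<p\le2n$ by sieving, and work over $\mathbb F_p$. For $a\in\mathcal F$ and any future tuple $b$, the value (2) is nonzero exactly if $a$ and $b$ are compatible.

Scan $\mathcal F$ by nondecreasing cost. Keep $a$ if $\varphi_W(a)$ is not spanned by the vectors of the tuples kept so far. At most $h(W)$ tuples are kept, and Gaussian elimination gives the claimed running time.

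Let $a\in\mathcal F$ be compatible with $b$. The vector $\varphi_W(a)$ is a linear combination of vectors of kept tuples that cost no more than $a$. Its inner product with $\psi_W(b)$ is nonzero, so the same is true for one of these vectors. The corresponding tuple is compatible with $b$.

(3) Lemma 3.3 gives a chain of length $h(W)$. Since this chain is diagonal, the family of its past tuples is represented by no proper subfamily. ∎

## 4 The exact number of labels

We now apply Theorem 3.1 to the word $T_1^k=\texttt{()()}\cdots\texttt{()}$ of size $k$. All its hook lengths are one, so $h(T_1^k)=k!$.

**Theorem 4.1.** *For every $k\ge2$, we have $\alpha(k)=k!$. The upper bound also holds in vertex-colored digraphs.*

Let $P$ be a walk ending in $v$ and let $Q$ be a walk starting in $v$. We define two tuples.

- For $i\in[k]$, the past tuple $\operatorname{tail}(P)$ assigns to the $i$th closing bracket the color found $i$ steps before the end of $P$.
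- For $j\in[k]$, the future tuple $\operatorname{head}(Q)$ assigns to the $(k+1-j)$th opening bracket the color found $j$ steps after the start of $Q$.

If a walk is too short, then we fill its remaining past slots with $\bot$ and its remaining future slots with $\top$. These two symbols differ from each other and from all colors.

**Observation 4.2.** *If $P$ and $Q$ are $k$-cycle-free, then $PQ$ is $k$-cycle-free if and only if $\operatorname{tail}(P)$ and $\operatorname{head}(Q)$ are compatible.*

*Proof.* It remains to check only the pairs formed by a position $i\ge1$ steps before the junction and a position $j\ge1$ steps after it. Their colors must differ exactly if $i+j\le k$. This is equivalent to $i<k+1-j$, which is the condition for the two slots to conflict. ∎

*Proof of Theorem 4.1.* ($\le$) Take walks as in Definition 1.1. All of them are $k$-cycle-free, being subwalks of the walks $P_iQ_i$. By Observation 4.2, the pairs $(\operatorname{tail}(P_i),\operatorname{head}(Q_i))$ form a chain. Theorem 3.1 bounds its length by $k!$.

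($\ge$) Take the diagonal chain $(a^i,b^i)_{i\in[k!]}$ of Lemma 3.3 over a set $U$ of $k$ symbols. In the complete digraph on $U\cup\{v\}$, where $v\notin U$, let $P_i$ be the walk of length $k$ that ends in $v$ and has tail $a^i$. Let $Q_i$ be the walk of length $k$ that starts in $v$ and has head $b^i$. None of these walks repeats a vertex. By Observation 4.2, $P_iQ_j$ is $k$-cycle-free exactly if $i=j$. ∎

The same number governs the structure of shortest walks.

**Corollary 4.3.** *In a vertex-colored digraph, a $k$-cycle-free $s$-$t$ walk with the fewest arcs visits every vertex at most $k!$ times. This bound is attained for every $k\ge2$.*

*Proof.* Split the walk at its $i$th visit to $v$ into $P_i$ and $Q_i$. For $i<j$, the walk $P_iQ_j$ is a shorter $s$-$t$ walk and hence is not $k$-cycle-free. Theorem 4.1 bounds the number of visits.

For tightness, take the chain $(a^i,b^i)$ from the previous proof and three vertices $s,v,t$ with new, distinct colors. Add the following internally disjoint pieces:

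- a path from $s$ to $v$ with $k$ inner vertices and tail $a^1$;
- for each $i<k!$, a cycle through $v$ that starts with head $b^i$, continues through $k$ vertices with new, distinct colors, and ends with tail $a^{i+1}$;
- a path from $v$ to $t$ with $k$ inner vertices and head $b^{k!}$.

By Observation 4.2, a $k$-cycle-free $s$-$t$ walk arriving at $v$ with tail $a^i$ must leave with head $b^i$. It therefore traverses all pieces in order and visits $v$ exactly $k!$ times. This walk is indeed $k$-cycle-free. ∎

## 5 The role of slack

We now allow the algorithm to discard some walks whose cycles are slightly longer than $k$. Fix positive integers $q$ and $d$ with $k=qd$, and let
$$K=k+d-1,\qquad \Lambda=\frac{2^{d-1}\,K!}{(d-1)!\,(d!)^q}.$$

**Theorem 5.1.** *There is an algorithm that keeps at most $\Lambda$ labels per vertex, runs in $\Lambda^3k^{O(1)}\cdot|D|$ time, and does one of the following:*

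- *it returns a $k$-cycle-free $s$-$t$ path that costs no more than any $K$-cycle-free $s$-$t$ path, or*
- *it correctly reports that there is no $K$-cycle-free $s$-$t$ path.*

For $d=1$, this solves $k$-Cycle-Free Path with $\Lambda=k!$ labels. For $d=k$, we get $\Lambda=2^{k-1}\binom{2k-1}{k}\le 8^{k-1}$. In general,
$$\Lambda=2^{d-1}\binom{K}{d-1}\frac{k!}{(d!)^q}\le 8^kq^k .$$
For every $d$, the returned path costs no more than any $s$-$t$ path without repeated colors, which is the guarantee needed for pricing.

### 5.1 Eliminating cycles block by block

Number the positions of a path starting in $s$ as $0,1,2,\dots$, and put position $i$ into *block* $\lfloor i/d\rfloor$. Call the path *valid* if any two distinct positions whose block numbers differ by at most $q$ have different colors. A path ending at position $i$ has *phase* $(i\bmod d)+1$.

**Observation 5.2.** *Every $K$-cycle-free path starting in $s$ is valid, and every valid path is $k$-cycle-free.*

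*Proof.* If the block numbers of two positions differ by at most $q$, then their distance is at most $(q+1)d-1=K$. If their distance is at most $qd=k$, then their block numbers differ by at most $q$. ∎

It thus suffices to find a cheapest valid $s$-$t$ path. For each phase $p\in[d]$, consider the bracket word
$$W_p=T_{p-1}\,T_d^{\,q}\,T_{d-p},$$
and number its factors $0,\dots,q+1$. By (1),
$$h(W_p)=\frac{K!}{(p-1)!\,(d!)^q\,(d-p)!},\qquad\text{and hence}\qquad\sum_{p=1}^d h(W_p)=\Lambda.\tag{3}$$

Let $P$ be an $s$-$v$ path of phase $p$ and let $Q$ be a path starting in $v$. Renumber the blocks of $PQ$ so that $v$ lies in block $0$. For each $g\in\{0,\dots,q\}$, fill the slots as follows.

- The tuple $\operatorname{tail}_p(P)$ puts the colors of the vertices before $v$ in block $-g$ into the past slots of factor $g$.
- The tuple $\operatorname{head}_p(Q)$ puts the colors of the vertices after $v$ in block $g$ into the future slots of factor $q+1-g$.

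There are enough slots, since block $0$ has $p-1$ vertices before $v$ and at most $d-p$ after it. Unused slots receive $\bot$ and $\top$ as before. For $d=1$, these are the tuples of Section 4.

**Lemma 5.3.** *Let $P$ and $P'$ be valid $s$-$v$ paths of phase $p$, and suppose that $PQ$ is valid. Then $P'Q$ is valid if and only if $\operatorname{tail}_p(P')$ and $\operatorname{head}_p(Q)$ are compatible.*

*Proof.* The constraints within $P'$ hold by assumption. The constraints within $Q$ depend only on the phase, so they hold because $PQ$ is valid.

Consider a vertex before $v$ in block $-g$ and a vertex after $v$ in block $g'$. Their colors must differ exactly if $g+g'\le q$. This is equivalent to $g<q+1-g'$. Within a single factor, no closing bracket precedes an opening bracket. Hence the inequality holds exactly if the two vertices occupy conflicting slots. ∎

**Algorithm 1.** For every vertex $v$ and phase $p$, we maintain a family $\mathcal R(v,p)$ of valid $s$-$v$ paths of phase $p$. Initially, $\mathcal R(s,1)$ contains the one-vertex path, and all other families are empty.

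Process the vertices $v\ne s$ in topological order. For each arc $(u,v)$ and each $p\in[d]$, let $p^-$ be the phase cyclically preceding $p$, and do the following.

1. Extend each path in $\mathcal R(u,p^-)$ by $(u,v)$, and add the valid results to $\mathcal R(v,p)$.
2. Identify each path in $\mathcal R(v,p)$ with its tail and its cost. Replace the family by a representative subfamily, using Theorem 3.1 for $W_p$.

Return a cheapest path stored at $t$, if there is one. ⋄

**Lemma 5.4.** *Let $P$ be an $s$-$v$ path of phase $p$ such that $PQ$ is valid. After $v$ has been processed, $\mathcal R(v,p)$ contains a path $P'$ that costs no more than $P$ and for which $P'Q$ is valid.*

*Proof.* We use induction along the topological order. The claim is trivial for $v=s$. Otherwise, write $P=P_0\,(u,v)$.

Apply the induction hypothesis to $P_0$ with the continuation $(u,v)\,Q$. This gives a path $P_0'\in\mathcal R(u,p^-)$ that costs no more than $P_0$ and for which $P_0'\,(u,v)\,Q$ is valid. Step 1 therefore adds $P_0'\,(u,v)$ to $\mathcal R(v,p)$. By Lemma 5.3, its tail is compatible with $\operatorname{head}_p(Q)$.

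The final family $\mathcal R(v,p)$ represents the family of all paths ever added to it. Thus it contains a path $P'$ that costs no more than $P$ and whose tail is compatible with $\operatorname{head}_p(Q)$. By Lemma 5.3, $P'Q$ is valid. ∎

*Proof of Theorem 5.1.* Apply Lemma 5.4 with $v=t$ and the one-vertex continuation. It shows that Algorithm 1 finds a cheapest valid $s$-$t$ path whenever one exists. Observation 5.2 then gives correctness.

By (3), at most $\Lambda$ labels remain at each vertex after Step 2. We store a label as its tail, its cost, and a pointer to its predecessor. Each execution of Step 2 handles at most $2\Lambda$ labels. Since $\log\Lambda=O(k\log k)$, each arc takes $\Lambda^3k^{O(1)}$ time. ∎

### 5.2 A lower bound for every pruning rule

No rule that prunes labels without knowing their continuation can do much better.

**Proposition 5.5.** *There is a family $\mathcal P$ of $K$-cycle-free walks ending in a common vertex with the following property. Let $\mathcal R\subseteq\mathcal P$ be such that, whenever $PQ$ is $K$-cycle-free for some $P\in\mathcal P$, the walk $P'Q$ is $k$-cycle-free for some $P'\in\mathcal R$. Then*
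$$|\mathcal R|\ \ge\ \frac{K!}{(d-1)!\,d^k}\ \ge\ \max\Big\{\frac{\Lambda}{(2e)^k},\ \Big(\frac qe\Big)^k\Big\}.$$

*Proof.* Consider the complete digraph on $[K]\cup\{v\}$. For each permutation $\pi$ of $[K]$, let
$$P_\pi=(\pi(K),\dots,\pi(1),v),\qquad Q_\pi=(v,\pi(K),\dots,\pi(1)).$$
Let $\mathcal P$ consist of all walks $P_\pi$. Equal vertices in $P_\pi Q_\pi$ are at distance $K+1$, so this walk is $K$-cycle-free. Hence $\mathcal R$ must serve all $K!$ continuations $Q_\sigma$.

Suppose that $P_\pi Q_\sigma$ is $k$-cycle-free, and let $\rho=\sigma^{-1}\circ\pi$. The two occurrences of $\pi(i)$ are at distance $i+K+1-\rho(i)$, which must exceed $k$. Thus $\rho(i)\le i+d-1$ for all $i$.

Count such permutations by choosing $\rho(1),\rho(2),\dots$ in order. There are $d$ choices for each of the first $k$ values, and $(d-1)!$ choices for the remaining values together. A single $P_\pi$ therefore serves at most $d^k(d-1)!$ continuations. This proves the first inequality.

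The second follows from $d!\ge(d/e)^d$, from $d\le k$, and from $K!/(d-1)!\ge k!\ge(k/e)^k$. ∎

## 6 Running times close to the number of labels

We return to exact $k$-cycle elimination, that is, to $d=1$. The time of Algorithm 1 is dominated by Gaussian elimination. We give two ways to avoid it.

### 6.1 A deterministic algorithm for real costs

**Theorem 6.1.** *$k$-Cycle-Free Path can be solved deterministically in $k!\cdot2^{O(k)}\cdot|D|$ time.*

We keep somewhat more labels and select them by color-coding [2]. We use the following result of Naor, Schulman, and Srinivasan [18]. For $n\ge r\ge2$, one can compute in $2^{O(r)}n\log n$ time a family of $2^{O(r)}\log n$ functions $[n]\to[r]$ such that every set of at most $r$ elements is mapped injectively by one of them.

**Lemma 6.2.** *For the pattern of $T_1^k$, every nonempty family $\mathcal F$ is represented by a subfamily of size at most $k!\cdot2^{O(k)}\log(2|\mathcal F|)$. It can be computed in $2^{O(k)}|\mathcal F|\log^{O(1)}(2|\mathcal F|)$ time.*

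*Proof.* Let $U$ be the set of symbols occurring in $\mathcal F$, padded to at least $2k$ elements. Then $|U|\le2k|\mathcal F|$. Compute a family of functions $U\to[2k]$ as above.

For each function $f$, group the tuples by their coordinatewise image under $f$, and keep a cheapest tuple from each group. Each function yields at most $(2k)^k\le(2e)^kk!$ groups. This gives the size bound, and grouping by sorting gives the time bound.

Let $a\in\mathcal F$ be compatible with $b$. Some $f$ is injective on the set of symbols of $U$ that occur in $a$ or $b$. Let $a'$ be the tuple kept from the group of $a$ under $f$. It costs no more than $a$.

Suppose that $a'_x=b_y$ for conflicting slots $x$ and $y$. Then $b_y\in U$ and $f(b_y)=f(a'_x)=f(a_x)$. Injectivity gives $b_y=a_x$, a contradiction. Hence $a'$ is compatible with $b$. ∎

*Proof of Theorem 6.1.* Run Algorithm 1 with $d=1$, using Lemma 6.2 in Step 2. Lemma 5.4 uses only that Step 2 returns a representative subfamily, so the algorithm remains correct.

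Let $B=k!\cdot2^{Ck}$ for a sufficiently large constant $C$. Since $\log(4B)=O(k\log k+Ck)$, Lemma 6.2 reduces every family of size at most $2B$ to size at most $B$. By induction, every family has size at most $B$ after Step 2. Each arc therefore takes $k!\cdot2^{O(k)}$ time. ∎

### 6.2 A randomized algorithm for feasibility

**Theorem 6.3.** *Whether $D$ has a $k$-cycle-free $s$-$t$ path can be decided in $O(k!\log k\cdot|D|)$ time by a randomized algorithm. It has no false positives, and it has false negatives with probability at most $1/2$.*

Instead of selecting labels, we store one random linear combination of all of them. Using a linear-time sieve, choose a prime $p$ with $2|V|<p\le4|V|$, and regard the colors as elements of $\mathbb F_p$. Introduce a variable $\xi_e$ for each arc $e$.

For a path $P=(v_0,\dots,v_m)$ starting in $s$, define
$$G_P(z_1,\dots,z_{k-1})=\prod_{e\in P}\xi_e\cdot\prod_{\substack{0\le i<j\le m\\ j-i\le k}}\big(c(v_j)-c(v_i)\big)\cdot\prod_{\substack{1\le i\le m,\ j\ge1\\ i+j\le k}}\big(z_j-c(v_{m-i})\big).$$
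Let $F_v$ be the sum of $G_P$ over all $s$-$v$ paths $P$. Its degree in $z_j$ is at most $k-j$. As a polynomial in the variables $z_j$, it therefore has at most $\prod_{j=1}^{k-1}(k-j+1)=k!$ coefficients.

**Lemma 6.4.** *We have $F_s=1$, and for every $v\ne s$,*
$$F_v=\sum_{(u,v)\in A}\xi_{(u,v)}\,\big(c(v)-c(u)\big)\cdot F_u\big(c(v),z_1,\dots,z_{k-2}\big)\cdot\prod_{j=1}^{k-1}\big(z_j-c(u)\big).$$
*Moreover, $F_t$ is a nonzero polynomial if and only if there is a $k$-cycle-free $s$-$t$ path.*

*Proof.* Let $P=P_0\,(u,v)$, and substitute $(c(v),z_1,\dots,z_{k-2})$ into $G_{P_0}$.

The factors that contained the first variable become the color differences between $v$ and the vertices $2,\dots,k$ steps before it. The other variable factors become the factors of the third product of $G_P$ with $i\ge2$. The factors of $G_P$ still missing are $\xi_{(u,v)}$, the difference $c(v)-c(u)$, and $z_j-c(u)$ for $j\in[k-1]$. Summing over all $P$ proves the recurrence.

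The polynomial $G_P$ is nonzero exactly if its second product is nonzero, that is, exactly if $P$ is $k$-cycle-free. Distinct $s$-$t$ paths have distinct monomials in the arc variables, so their terms cannot cancel. ∎

*Proof of Theorem 6.3.* Assign independent, uniformly random elements of $\mathbb F_p$ to the arc variables. Evaluate the recurrence in topological order, and accept if some coefficient of $F_t$ is nonzero.

If no $k$-cycle-free $s$-$t$ path exists, then the algorithm rejects by Lemma 6.4. Otherwise, some coefficient of $F_t$ is a nonzero polynomial of degree less than $|V|$ in the arc variables. By the Schwartz–Zippel lemma [19], it vanishes with probability at most $|V|/p<1/2$.

For each arc, substituting $c(v)$ by Horner's rule takes $O(k!)$ operations and leaves an array of $(k-1)!$ coefficients. We then multiply by $z_j-c(u)$ for $j=1,\dots,k-1$, in this order. The $j$th multiplication enlarges the array by a factor of $(k-j+1)/(k-j)$, to size $k!/(k-j)$, and takes time linear in that size. Summing over $j$ gives $O(k!\log k)$ time per arc. ∎

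Both algorithms apply to Locally Rainbow Walk [6]. This problem asks for a $k$-cycle-free $s$-$t$ walk of length at most $\ell$ in an arbitrary colored digraph $G$ with $n$ vertices and $m$ arcs.

**Corollary 6.5.** *Locally Rainbow Walk can be solved deterministically in $k!\cdot2^{O(k)}\cdot\ell(n+m)$ time, and with one-sided error in $O(k!\log k\cdot\ell(n+m))$ time.*

*Proof.* Take $\ell+1$ layers, each a colored copy of $V(G)$, and join consecutive layers according to the arcs of $G$. Start from the copy of $s$ in the first layer. Add a target with a new color and an arc from every copy of $t$ to it. Now apply Theorems 6.1 and 6.3. ∎

## 7 Conclusion

Exact $k$-cycle elimination requires precisely $k!$ labels per state in the worst case, while slack proportional to $k$ makes this number single-exponential. These are worst-case statements, and we make no experimental claims. In particular, the bound $\Lambda$ for $d=k$ drops below $k!$ only from $k=15$ on.

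Three questions remain open. First, can $k$-Cycle-Free Path with real costs be solved in $k!\cdot k^{O(1)}\cdot|D|$ time? Second, for $d>1$, what is the right base within the gap of at most $(2e)^k$ between Theorem 5.1 and Proposition 5.5? Third, for which patterns beyond Ferrers patterns does the rank of the product (2) equal the maximum length of a chain?
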